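\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}{\operatorname*{av}}
\newcommand{\Ge}{\mathrm{Ge}}
\newcommand{\Ox}{\mathrm{O}}

\begin{document}

\title{Arrhenius bounds on charge transport and relaxation\\ in molten germanium dioxide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An analytical study of the slow dynamics of molten germanium dioxide is presented. The ions interact via the Oeffner--Elliott potential, with a bounded repulsive core and untruncated Coulomb forces, and are coupled to a Langevin heat bath. Simulations of this potential have shown a mode coupling power law which appears to give way to an Arrhenius law near 2500\,K, the lowest temperature reached in equilibrium. We prove that the power law must be cut off, and that the equilibrium dynamics is never slower than Arrhenius at any lower temperature. The bounds are uniform in the system size. They apply to two collective quantities, the ionic conductivity and the time needed to screen an external charge, and also to the self-diffusion constants and structural relaxation times of both species. They persist when bounded many-body terms are added to the potential. In the opposite direction, the conductivity is bounded by the density of coordination defects. The numerical values of the activation energies are not obtained.
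\end{abstract}

\section{Introduction}

A central question about glassforming fluids is whether their slowing down ends in an arrest at nonzero temperature. Idealized mode coupling theory (MCT) predicts such an arrest: relaxation times diverge as a power of $T-T_c$ \cite{GS}, also in molten salts \cite{Fuchs}. An arrested ionic melt would be a dielectric, which carries no direct current and screens an external charge only in part. The ``strong'' glassformers SiO$_2$ and GeO$_2$, on the other hand, follow Arrhenius laws in experiments \cite{Angell}. For silica, simulations connect the two regimes by a crossover \cite{HK}.

For GeO$_2$, this picture is due to Hawlitzky {\it et al} \cite{H}. They tested the Oeffner--Elliott (OE) potential \cite{OE} against Car--Parrinello simulations and neutron data, and used it for Molecular Dynamics (MD) runs with 1152 ions. Their relaxation times follow a power law with exponent 2.5 and $T_c=2490\pm100$\,K. At the lowest temperatures they found Arrhenius behavior, with activation energies of 3.41\,eV and 3.25\,eV for Ge and O diffusion and 3.57\,eV for structural relaxation. Equilibrium was reached only for $T\ge2530$\,K, however. That the divergence is avoided, and that no faster growth sets in at lower temperatures or in larger systems, remained an extrapolation. Polarizable \cite{Mar} and neural network \cite{Mat} potentials have since refined the description of the structure, but no simulation can close this gap.

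Rigorous results for ionic melts are scarce. Self-diffusion is known to be positive for Brownian hard-core particles with short-range forces \cite{Osada}. For Coulomb forces in three dimensions, positivity was stated as a conjecture in \cite{OO}. Moreover, self-diffusion does not imply conduction, since the exchange of two identical ions transports no charge. Debye screening has been proved at low density \cite{BF,BM}, but this static result does not say how long screening takes. We are not aware of a published bound on the conductivity or on the screening time of a dense melt that is uniform in the system size.

In the present work we derive such bounds, of Arrhenius form, for the OE model with a heat bath. The main difficulty is that a moving ion feels the Coulomb potential of all the others. We control this potential by the presence of mobile charges of both signs: a deep well of either sign would have been filled. The argument combines particle insertion and removal \cite{Widom} with superstability, in the spirit of Ruelle's estimates for short-range forces \cite{Ruelle}. Local bounds for the one-component plasma were obtained by other means in \cite{AS}.

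Section 2 defines the model and the observables. The static estimates are derived in Sec.~3. Section 4 states and proves the results on the dynamics, and Sec.~5 discusses their scope.

\section{Model and methods}

\subsection{Interactions}

We measure lengths in \AA, times in ps and energies in eV, and write $\beta=1/k_BT$. There are $N=N_\Ge+N_\Ox$ ions in a periodic cube of side $L$. We denote by $|x|$ the minimum image distance and by $\av_x$ the average over the cube.

The OE potential consists of a Coulomb term, with charges $q_\Ge=1.5e$ and $q_\Ox=-0.75e$, and a Buckingham term, which in \cite{H} is cut off at $r_c=7.5$. The Buckingham term tends to $-\infty$ as $r\to0$, so the core must be modified for a Gibbs distribution to exist. We replace the potential for $r<1$, far below the bond length of 1.73\,\AA, by a smooth bounded core. We also round off the kink at $r_c$.

Let $G_0$ be the Ewald potential, defined by $-\Delta G_0=4\pi(\delta-L^{-3})$ and $\av G_0=0$. Let $\eta$ be a smooth radial probability density supported in $|x|\le1/2$, and put $G=\eta*\eta*G_0$. By Newton's theorem, $G-G_0$ is constant for $|x|>1$. Up to an irrelevant constant, the potential energy is therefore
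\begin{equation}\label{U}
U=\sum_{i<j}u_{ij},\qquad u_{\alpha\alpha'}(x)=q_\alpha q_{\alpha'}G(x)+w_{\alpha\alpha'}(x),
\end{equation}
where $u_{ij}=u_{\alpha_i\alpha_j}(x_i-x_j)$. The functions $w$ are smooth, radial, independent of $L$, and zero for $|x|\ge r_c$. The kernel $G$ is positive semidefinite. Since $G_0-1/|x|$ is $1/L$ times a fixed smooth function of $x/L$ in the cube,
\begin{equation}\label{G}
|\nabla^sG(x)|\le C(1+|x|)^{-1-s},\qquad s=0,1,2 .
\end{equation}

Put $b=r_c+1$. We require superstability: for some $A>0$, all configurations and all weights $t_i\ge0$,
\begin{equation}\label{S}
\sum_{i,j}t_it_jw_{ij}\ge A\int\Big(\sum_it_i\,1_{|x_i-y|\le b}\Big)^2dy ,
\end{equation}
with the terms $i=j$ included. This holds if the core is high enough. Indeed, suppose that $w\ge K$ for $|x|\le1/2$ and $w\ge-w_*$ everywhere. Divide the box into cubes of side between $1/8$ and $1/4$, and let $t_\Delta$ be the total weight in cube $\Delta$. The left side of (\ref{S}) is at least $(K-Cw_*)\sum t_\Delta^2$, and the integral is at most $C\sum t_\Delta^2$. Raising $K$ at fixed $w_*$ makes $A$ as large as we wish.

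\subsection{Dynamics and observables}

The ions have masses $m_j$ and obey
\begin{equation}\label{Lang}
m_j\,dv_j=-\nabla_jU\,dt-\gamma m_jv_j\,dt+\sqrt{2\gamma m_j/\beta}\;d\mathcal W_j ,\qquad dx_j=v_j\,dt,
\end{equation}
with independent Wiener processes $\mathcal W_j$ and any friction $\gamma>0$. Brackets denote canonical equilibrium averages. We use the known fact that, for a smooth potential on a torus, the semigroup of (\ref{Lang}) converges exponentially to the mean in $L^2$ \cite{LS}. The rate depends on $L$ and is needed only for the existence of the Green--Kubo integrals
\begin{equation}
\sigma=\frac{\beta}{L^3}\int_0^\infty\langle I(t)I(0)\rangle\,dt,\qquad
D_\alpha=\int_0^\infty\langle v_j^1(t)v_j^1(0)\rangle\,dt .
\end{equation}
Here $v^1$ is the first Cartesian component, $I=\sum_jq_jv_j^1$ is the electric current, and in $D_\alpha$ the ion $j$ is of species $\alpha$.

For a wave vector $k\ne0$ of the box, let $\varrho_k=\sum_jq_je^{ik\cdot x_j}$ and $C_{ZZ}(k,t)=L^{-3}\,\mathrm{Re}\langle\varrho_k(t)\varrho_{-k}(0)\rangle$. If a weak external charge wave is switched on at $t=0$, the fraction of it that is screened at time $t$ is $4\pi\beta[C_{ZZ}(k,0)-C_{ZZ}(k,t)]/k^2$. The part left unscreened after a waiting time of order $1/\lambda$ is the inverse dielectric function
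\begin{equation}\label{eps}
\epsilon^{-1}(k,\lambda)=1-\frac{4\pi\beta}{k^2}\,\lambda\int_0^\infty e^{-\lambda t}\,[C_{ZZ}(k,0)-C_{ZZ}(k,t)]\,dt .
\end{equation}
In a dielectric it has a positive limit as $k,\lambda\to0$. Perfect screening \cite{SL} corresponds to the limit zero.

Finally, let $F_s^\alpha(k,t)=\langle\cos k\cdot[x_j(t)-x_j(0)]\rangle$ be the incoherent scattering function. We average it over the wave vectors of the box with weights proportional to a fixed smooth function $\omega(k)\ge0$ of compact support, not identically zero. An example is a thin shell around the first sharp diffraction peak. As in \cite{H}, the relaxation time $\tau_\alpha$ is the first time at which the result equals 0.1.

Throughout, we fix $\beta_0>0$ and $0<\rho_-<\rho_+$ and consider
\begin{equation}\label{range}
\beta\ge\beta_0,\qquad \rho_-\le N_\alpha/L^3\le\rho_+,\qquad L\ge L_0 ,
\end{equation}
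where $L_0$ is a sufficiently large constant. The letters $c,C$ denote positive constants that may change from line to line. They depend on the potential, the masses, $\beta_0$, $\rho_\pm$ and $\omega$, but never on $\beta$, $\gamma$, $N$ or $L$. Constant factors and powers of $\beta$ can be absorbed in $e^{\beta C}$.

\section{Static properties}

Charge neutrality is not assumed in this section, so the estimates also hold with one or two ions removed. We write $\mathbf N=(N_\Ge,N_\Ox)$ and $Z_{\mathbf N}=\av e^{-\beta U}$, the average being taken over all positions. The energy of an additional ion at $x$ is
\[
V_\alpha(x)=q_\alpha\phi(x)+\sum_jw_{\alpha\alpha_j}(x-x_j),\qquad \phi(x)=\sum_jq_jG(x-x_j).
\]
We also use $\phi_1=\sum_jq_j(\eta*G_0)(\cdot-x_j)$, so that $\phi=\eta*\phi_1$. Let $n(x)$ be one plus the number of ions within distance $b$ of $x$.

\subsection{Insertion and removal of ions}

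Let $a_\alpha(\mathbf N)=Z_{\mathbf N+\mathbf e_\alpha}/Z_{\mathbf N}$, where $\mathbf e_\alpha$ adds one ion of species $\alpha$.

\begin{lemma}\label{L1}
For arbitrary ion numbers (with $N_\alpha\ge1$ in the second inequality),
\begin{equation}\label{mu}
\ln a_\alpha(\mathbf N)\ge-\beta C\Big(1+\frac N{L^3}\Big),\qquad
\ln a_\alpha(\mathbf N-\mathbf e_\alpha)\le\beta C\Big(1+\frac N{L^3}\Big)\frac N{N_\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
We have $a_\alpha=\langle\av_xe^{-\beta V_\alpha(x)}\rangle$. Since $G$ has mean zero, $\av V_\alpha\le CN/L^3$, and Jensen's inequality gives the first bound.

Let $U_j$ be the energy of ion $j$ in the field of the others. Then $1/a_\alpha(\mathbf N-\mathbf e_\alpha)=\langle e^{\beta U_j}\rangle\ge e^{\beta\langle U_j\rangle}$ for $j$ of species $\alpha$. The positivity of $G$ and (\ref{S}) give $\sum_jU_j=2U\ge-CN$. Hence
\[
\sum_\alpha N_\alpha\ln a_\alpha(\mathbf N-\mathbf e_\alpha)\le\beta CN .
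\]
Applying the first bound to the other species yields the second.
\end{proof}

From now on (\ref{range}) is assumed. The next two lemmas say that it is unlikely that much energy can be gained by removing ions or by inserting them.

\begin{lemma}\label{L2}
For every function $0\le\theta(x)\le1$, with $\theta_i=\theta(x_i)$,
\begin{equation}\label{rem}
\Big\langle\exp\beta\Big[\sum_{i<j}(\theta_i+\theta_j-\theta_i\theta_j)u_{ij}-C_1\sum_i\theta_i\Big]\Big\rangle\le\exp\Big(2\rho_+\int\theta\Big).
\end{equation}
\end{lemma}

\begin{proof}
For a set $S$ of labels, let $\Delta_S$ be $U$ minus the energy of the ions not in $S$. Let $Z'$ be the partition function of the latter. By Lemma \ref{L1}, $Z'/Z_{\mathbf N}\le e^{\beta C_1|S|}$ for some constant $C_1$. Thus
\[
\Big\langle\prod_{i\in S}\theta_i\;e^{\beta(\Delta_S-C_1|S|)}\Big\rangle
=\frac{Z'}{Z_{\mathbf N}}e^{-\beta C_1|S|}(\av\theta)^{|S|}\le(\av\theta)^{|S|}.
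\]
The sum over $S$ is at most $(1+\av\theta)^N$, which is bounded by the right side of (\ref{rem}). On the left, we only decrease each term by inserting $\prod_{i\notin S}(1-\theta_i)$. The sum then becomes an expectation over a random set $S$ that contains each $i$ independently with probability $\theta_i$. Jensen's inequality for this expectation gives (\ref{rem}).
\end{proof}

\begin{lemma}\label{L3}
There is a random field $\xi(x)\ge0$ such that, for all $x$,
\begin{equation}\label{xi}
|\phi(x)|+|\phi_1(x)|\le C[\xi(x)+n(x)],\qquad\langle e^{c\beta\xi(x)^2}\rangle\le e^{\beta C}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be the ball of unit volume around $x$, and let $M\le n(x)$ be the number of $\alpha$ ions in it. Insert $l\ge1$ further $\alpha$ ions at $y_1,\dots,y_l\in B$, at an energy cost $\Delta U$. Since the ions of one species are exchangeable,
\begin{equation}\label{ins}
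\Big\langle\frac{\int_{B^l}e^{-\beta\Delta U}dy}{(M+1)\cdots(M+l)}\Big\rangle
=\frac{Z_{\mathbf N+l\mathbf e_\alpha}}{Z_{\mathbf N}}\,\frac{L^{3l}\,P}{(N_\alpha+1)\cdots(N_\alpha+l)} .
\end{equation}
Here $P\le1$ is the probability, in the enlarged system, that $B$ contains at least $l$ ions of species $\alpha$. By (\ref{mu}), the $s$th insertion contributes a factor of at most $e^{\beta Cs}$ to the ratio of partition functions. So the right side is at most $e^{\beta Cl^2}$.

On the left, Jensen's inequality bounds the integral below by $\exp(-\beta l\int_BV_\alpha-\beta Cl^2)$. The denominator is at most $e^{l(M+l)}$. For $\zeta_\alpha=-\int_BV_\alpha-C_2n(x)$, with a constant $C_2\ge1/\beta_0$, we obtain
\[
\langle e^{\beta l\zeta_\alpha}\rangle\le e^{\beta Cl^2},\qquad l=1,2,\dots
\]
For $t\ge2C$, the choice $l=\lfloor t/2C\rfloor$ shows that $\zeta_\alpha>t$ has probability at most $e^{-\beta t^2/8C}$. Hence $\xi=\sum_\alpha\max(\zeta_\alpha,0)$ satisfies the second inequality in (\ref{xi}).

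By construction, $-q_\alpha\int_B\phi\le\xi+Cn(x)$ for both species. Their charges have opposite signs, so $|\int_B\phi|\le C[\xi+n(x)]$. Finally, $\phi(x)$, $\phi_1(x)$ and $\int_B\phi$ are radial averages of the same Ewald potential. By Newton's theorem they differ only by bounded contributions from the ions within distance $b$, and by a multiple of the mean charge density. These differences are at most $Cn(x)$.
\end{proof}

\subsection{Local density}

Lemma \ref{L3} bounds the potential by the local density. We now bound the density itself.

\begin{lemma}\label{L4}
$\langle e^{c\beta n(x)^2}\rangle\le e^{\beta C}$.
\end{lemma}

\begin{proof}
Let $R\ge b$ be a large constant, to be chosen below. Until then, $c$ and $C$ are independent of $R$. If $L<R$, then $N$ is bounded and there is nothing to prove. Otherwise put
\[
\chi(y)=c\sum_{z\in\mathbb Z^3}\exp\Big(-\sqrt{1+\|y-x+Lz\|^2/R^2}\Big),
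\]
with the Euclidean norm, and with $c$ so small that $\chi\le1$. Then $|\nabla\chi|\le\chi/R$, $|\Delta\chi|\le C\chi/R^2$ and $\int\chi\le CR^3$. Define
\[
X=\int\chi n^2,\qquad Y=\int\chi\xi^2 .
\]
Note that $\sum_i\chi_i\le C\int\chi n\le C(R^3X)^{1/2}$.

We apply Lemma \ref{L2} with $\theta=\theta_0\chi$, where $0<\theta_0\le1$. As $u$ is bounded, the square bracket in (\ref{rem}) is at least
\begin{equation}\label{br}
\theta_0\Big[\sum_{i,j}\chi_iu_{ij}-C\theta_0R^3X-X/R-CR^4\Big].
\end{equation}

For the short-range part of the double sum we symmetrize, using
\[
\tfrac12(\chi_i+\chi_j)=\sqrt{\chi_i\chi_j}+\tfrac12(\sqrt{\chi_i}-\sqrt{\chi_j})^2 .
\]
Then (\ref{S}) with $t_i=\sqrt{\chi_i}$ gives
\begin{equation}\label{sr}
\sum_{i,j}\chi_iw_{ij}\ge cAX-CR^3-CX/R^2 .
\end{equation}

The Coulomb part is
\[
\sum_iq_i\chi_i\phi(x_i)=\int\phi_1(y)\sum_iq_i\chi_i\,\eta(y-x_i)\,dy .
\]
Replacing $\chi_i$ by $\chi(y)$ costs at most $(C/R)\int\chi|\phi_1|n$. Moreover $\sum_iq_i\eta(\cdot-x_i)=-\Delta\phi_1/4\pi+\bar\varrho$, where the mean charge density $\bar\varrho$ is bounded, and
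\[
-\int\chi\phi_1\Delta\phi_1=\int\chi|\nabla\phi_1|^2-\tfrac12\int\phi_1^2\Delta\chi\ge-\frac C{R^2}\int\chi\phi_1^2 .
\]
We use $|\bar\varrho\,\phi_1|\le\phi_1^2/R+CR$ and Lemma \ref{L3}, and obtain
\begin{equation}\label{lr}
\sum_iq_i\chi_i\phi(x_i)\ge-\frac CR(X+Y)-CR^4 .
\end{equation}

Now fix $R$ large, and then $\theta_0$ small. By (\ref{sr}) and (\ref{lr}), the expression (\ref{br}) is at least $\theta_0(c'X-Y-C')$, with constants $c',C'>0$. Lemma \ref{L2} yields
\[
\langle e^{\beta\theta_0(c'X-Y)}\rangle\le e^{\beta C}.
\]
If $\theta_0\int\chi$ is small enough, Jensen's inequality with the weight $\chi/\int\chi$ and (\ref{xi}) give $\langle e^{\beta\theta_0Y}\rangle\le e^{\beta C}$. By the Schwarz inequality, $\langle e^{\beta\theta_0c'X/2}\rangle\le e^{\beta C}$.

Finally, $n(x)^2\le CX$. To see this, cover the ball of radius $b$ around $x$ by finitely many unit balls; one of them contains a fixed fraction of its ions.
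\end{proof}

We call a random variable $F$ \emph{tempered} if $\langle|F|^s\rangle\le e^{\beta C_s}$ for every $s\ge1$, uniformly in (\ref{range}) and in any spatial arguments of $F$. Sums and products of tempered variables are tempered. So are their integrals against kernels of bounded total mass, by Minkowski's inequality.

Lemmas \ref{L3} and \ref{L4} show that $n(x)$, $\phi_1(x)$ and $e^{\pm\beta V_\alpha(x)}$ are tempered. The force $\nabla V_\alpha(x)$ is tempered because $\nabla\phi=(\nabla\eta)*\phi_1$. By (\ref{G}), the same holds for
\[
\Omega(x)=\sum_i|\nabla u_{\alpha\alpha_i}(x-x_i)|^2\le C\int(1+|x-y|)^{-4}n(y)\,dy .
\]

\subsection{A weighted structure factor}

Fix an ion $j$, and let $V(z)$ be the energy it would have at $z$ in the field of the others. Its conditional density, normalized to mean one, and the inverse of that density are
\begin{equation}
p_j(z)=\frac{e^{-\beta V(z)}}{\av e^{-\beta V}},\qquad h_j=\frac1{p_j(x_j)} .
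\end{equation}
The product $h_je^{-\beta U}$ does not depend on $x_j$. Hence, for every function $F$ of the positions,
\begin{equation}\label{flat}
\langle h_jF\rangle=\big\langle\av_{x_j}F\big\rangle .
\end{equation}

The variables $h_j$ and $p_j(x_j+y)$ are tempered, and so are the norms of their gradients with respect to all $3N$ coordinates. To prove this, first let the other ions have their own Gibbs distribution, and let $x_j$ be uniform and independent of them. For this product measure the claim follows from Sec.~3.2, from $\av e^{-\beta V}\ge e^{-\beta C}$, and from
\[
\sum_{i\ne j}|\nabla_i\ln p_j(z)|^2\le2\beta^2\,[\Omega(z)+\av(p_j\Omega)] .
\]
The true distribution has density $e^{-\beta V(x_j)}/a_\alpha(\mathbf N-\mathbf e_\alpha)$ relative to the product measure. This density is tempered, so the Schwarz inequality transfers the claim.

\begin{lemma}\label{L5}
For $0<|k|\le1$, the weighted oxygen density $\psi_k=\sum_{j\in\Ox}h_je^{ik\cdot x_j}$ satisfies
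\begin{equation}\label{psi}
\langle\psi_{-k}\varrho_k\rangle=N_\Ox q_\Ox,\qquad
\langle|\psi_k|^2\rangle\le N_\Ox^2\,\frac{4\pi\beta q_\Ox^2}{L^3k^2}\,\big(1+e^{\beta C}|k|\big).
\end{equation}
\end{lemma}

\begin{proof}
The first relation follows from (\ref{flat}). In the second, the diagonal terms contribute at most $N_\Ox e^{\beta C}$, which is within the stated error. It remains to bound $\Theta=\langle h_1h_2e^{ik\cdot(x_1-x_2)}\rangle$ for two oxygen ions.

Let $\langle\cdot\rangle'$ be the Gibbs average of the other $N-2$ ions. Let $W(z)=e^{-\beta V_\Ox(z)}$ be computed from these ions, and put $u=u_{\Ox\Ox}$ and $\widetilde W(y)=\av_zW(z)e^{-\beta u(z-y)}$. Then $h_1=\widetilde W(x_2)e^{\beta u(x_1-x_2)}/W(x_1)$, and likewise for $h_2$. Therefore
\begin{equation}\label{Theta}
\mathcal Z\,\Theta=\Big\langle\av_{x,y}\widetilde W(x)\widetilde W(y)\,e^{\beta u(x-y)}e^{ik\cdot(x-y)}\Big\rangle',\qquad
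\mathcal Z=\langle\av W\widetilde W\rangle' .
\end{equation}
Let $B_\pm(p)=\av_xe^{\pm\beta u(x)-ip\cdot x}$ and $\nu(p)=\langle|\av_xW(x)e^{-ip\cdot x}|^2\rangle'$. In Fourier space, (\ref{Theta}) reads
\begin{equation}\label{Four}
\mathcal Z\,\Theta=\sum_p\nu(p)B_-(p)^2B_+(p-k),\qquad\mathcal Z=\sum_p\nu(p)B_-(p).
\end{equation}
Here $\sum_p\nu(p)=\langle W(0)^2\rangle'\le e^{\beta C}$, and $\mathcal Z=Z_{\mathbf N}/Z_{\mathbf N-2\mathbf e_\Ox}\ge e^{-\beta C}$ by Lemma \ref{L1}.

We claim that
\begin{equation}\label{B}
B_\pm(0)=1+O(e^{\beta C}L^{-2}),\qquad
L^3B_\pm(p)=\pm\frac{4\pi\beta q_\Ox^2}{p^2}+O\Big(\frac{e^{\beta C}}{|p|}\Big)\quad(p\ne0).
\end{equation}
The terms $1\pm\beta u$ give the stated leading behavior, within these errors. By (\ref{G}), the remainder $F=e^{\pm\beta u}-1\mp\beta u$ obeys $|\nabla^sF|\le e^{\beta C}(1+|x|)^{-2-s}$ for $s=0,2$. This settles $p=0$. For $p\ne0$, put $d=\pi p/p^2$. Then
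\[
4\int Fe^{-ip\cdot x}dx=\int[2F(x)-F(x+d)-F(x-d)]\,e^{-ip\cdot x}dx .
\]
We use the bound on $F$ for $|x|\le2|d|$ and the bound on $\nabla^2F$ elsewhere. Each region contributes at most $e^{\beta C}|d|$, which proves (\ref{B}).

Since $|p|\ge2\pi/L$, we have $|B_\pm(p)|\le e^{\beta C}/L$ for $p\ne0$. It follows that $\nu(0)/\mathcal Z=1+O(e^{\beta C}/L)$. As $1/L\le|k|\le1$, the term $p=0$ in (\ref{Four}) contributes
\[
\frac{4\pi\beta q_\Ox^2}{L^3k^2}\,\big[1+O(e^{\beta C}|k|)\big]
\]
to $\Theta$. The term $p=k$ contributes at most $e^{\beta C}(L^3k^2)^{-2}\le e^{\beta C}L^{-4}k^{-2}$. All other terms together contribute at most $e^{\beta C}L^{-3}$. Both are within the same error.
\end{proof}

\section{Dynamic properties}

We now take $N_\Ox=2N_\Ge$ and write $\Gamma=\gamma+1/\gamma$.

\begin{theorem}\label{T1}
Assume (\ref{U}) and (\ref{S}). There is a finite energy $E$ such that, for all states (\ref{range}) and all $\gamma>0$:
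\begin{enumerate}
\item[(a)] $\sigma\ge e^{-E/k_BT}/\Gamma$;
\item[(b)] $\epsilon^{-1}(k,\lambda)\le e^{E/k_BT}\,(|k|+\Gamma\lambda)$ for all $k\ne0$ and $\lambda>0$;
\item[(c)] $D_\alpha\ge e^{-E/k_BT}/\Gamma$ for both species;
\item[(d)] $\tau_\alpha\le\Gamma e^{E/k_BT}$ for both species, provided that $L\ge e^{E/k_BT}$.
\end{enumerate}
\end{theorem}

Part (b) says that a long-wavelength external charge is screened, up to any prescribed fraction, within an Arrhenius time. The bath lets the center of mass diffuse, but this contributes only $O(1/N)$ to $D_\alpha$ and carries no current. It cannot account for any of these bounds in large systems.

\subsection{A resolvent inequality}

The generator of (\ref{Lang}) is $\mathcal L=\mathcal A-\gamma\mathcal N$. The Liouville operator $\mathcal A$ is antisymmetric for the scalar product $(f,g)=\langle\bar fg\rangle$. The Ornstein--Uhlenbeck operator $\mathcal N$ has eigenvalue $s$ on Hermite polynomials of degree $s$ in the velocities. Thus $\mathcal N\ge1-\Pi$, where $\Pi$ averages over the velocities.

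For an observable $g$, put
\[
g_\lambda=\lambda(\lambda-\mathcal L)^{-1}g,\qquad Q=\frac\gamma\lambda(g_\lambda,\mathcal Ng_\lambda).
\]
From $\mathcal Lg_\lambda=\lambda(g_\lambda-g)$ we get $\mathrm{Re}(g_\lambda,g-g_\lambda)=Q$. Hence
\begin{equation}\label{Q}
\mathrm{Re}(g,g_\lambda)=\|g_\lambda\|^2+Q,\qquad\mathrm{Re}(g,g-g_\lambda)=\|g-g_\lambda\|^2+Q .
\end{equation}

Given smooth vector-valued functions $J_j$ of all positions, define
\[
f_1=\beta\sum_jm_jv_j\cdot J_j,\qquad\psi=\sum_je^{\beta U}\nabla_j\cdot(e^{-\beta U}J_j),\qquad
[J]^2=\sum_j\langle|J_j|^2+|\nabla J_j|^2\rangle ,
\]
where $\nabla$ acts on all coordinates. Test functions of this kind were used for a single particle in a periodic potential in \cite{HP}.

\begin{lemma}\label{L6}
For $0<\lambda\le\gamma$,
\begin{equation}\label{key}
|(\psi,g_\lambda)-\lambda(f_1,g)|^2\le e^{\beta C}\,\lambda\Gamma\,[J]^2\,Q .
\end{equation}
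\end{lemma}

\begin{proof}
Direct calculation gives $\mathcal Af_1=\psi+f_2$, where
\[
f_2=\beta\sum_{i,j}\sum_{s,s'=1}^3m_j\big(v_i^sv_j^{s'}-\langle v_i^sv_j^{s'}\rangle\big)\frac{\partial J_j^{s'}}{\partial x_i^s}.
\]
We have $\Pi f_1=\Pi f_2=0$, and Gaussian integration over the velocities gives $\|f_1\|^2+\|f_2\|^2\le C\beta[J]^2$. Since $\mathcal L^*f_1=-\psi-f_2-\gamma f_1$, the identity $(\mathcal L^*f_1,g_\lambda)=\lambda(f_1,g_\lambda-g)$ becomes
\[
(\psi,g_\lambda)-\lambda(f_1,g)=-\big(f_2+(\gamma+\lambda)f_1,\,(1-\Pi)g_\lambda\big).
\]
Now apply the Schwarz inequality, with $\|(1-\Pi)g_\lambda\|^2\le\lambda Q/\gamma$ and $1+\gamma^2=\gamma\Gamma$.
\end{proof}

All our trial fields have the form $J_j=h_jF_j$. Because $h_je^{-\beta U}$ is independent of $x_j$, they give $\psi=\sum_jh_j\nabla_j\cdot F_j$. The choice is modelled on the harmonic mean formula for diffusion in a one-dimensional potential \cite{LJ}.

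\subsection{Conductivity and self-diffusion}

Take $g=I$. Let $J_j=h_j(1,0,0)$ for the oxygen ions, and $J_j=0$ otherwise. Then $\psi=0$ and $[J]^2\le N_\Ox e^{\beta C}$. Since $\langle h_j\rangle=1$, we have $(f_1,I)=N_\Ox q_\Ox$. Equations (\ref{Q}) and (\ref{key}) give
\[
(I,(\lambda-\mathcal L)^{-1}I)\ge\frac Q\lambda\ge\frac{N_\Ox q_\Ox^2}{e^{\beta C}\Gamma}.
\]
Letting $\lambda\to0$ proves (a). The same argument with $g=v_j^1$ and a single nonzero $J_j$ proves (c).

\subsection{Screening time}

Take $g=\varrho_k$. By (\ref{eps}) and (\ref{Q}),
\begin{equation}\label{eps2}
1-\epsilon^{-1}(k,\lambda)=\frac{4\pi\beta}{L^3k^2}\big(\|g-g_\lambda\|^2+Q\big).
\end{equation}
In particular $\epsilon^{-1}\le1$, so we may assume $|k|\le1$ and $\lambda\Gamma\le1$. The latter implies $\lambda\le\gamma$.

For the oxygen ions choose $J_j=-ih_j\,k\,e^{ik\cdot x_j}/k^2$. Then $\psi=\psi_k$, $(f_1,g)=0$ and $[J]^2\le N_\Ox e^{\beta C}/k^2$. We split the overlap in Lemma \ref{L5} as
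\[
N_\Ox q_\Ox=(\psi_k,g-g_\lambda)+(\psi_k,g_\lambda)
\]
and bound the second term by (\ref{key}). The Schwarz inequality then gives
\[
N_\Ox^2q_\Ox^2\le\Big(\|\psi_k\|^2+\frac{e^{\beta C}\lambda\Gamma N_\Ox}{k^2}\Big)\big(\|g-g_\lambda\|^2+Q\big).
\]
This is a dynamic analogue of Mermin's inequality \cite{Mermin}. Inserting (\ref{psi}) and (\ref{eps2}), we find
\[
1-\epsilon^{-1}(k,\lambda)\ge\frac1{1+e^{\beta C}(|k|+\Gamma\lambda)},
\]
which proves (b).

\subsection{Structural relaxation}

Take $g=e^{ik\cdot x_j}$, with $k$ in the support of $\omega$, and put
\[
\widetilde F(k,\lambda)=\lambda\int_0^\infty e^{-\lambda t}F_s^\alpha(k,t)\,dt=\|g_\lambda\|^2+Q .
\]
For $1\le\ell\le L$, let $\eta_\ell(y)=\ell^{-3}\eta(y/\ell)$. Let $H$ be the radial vector field on $\mathbb R^3$ with $\nabla\cdot H=\delta-\eta_\ell$. By Gauss' law it vanishes beyond distance $\ell/2$, and $\int|H|\le C\ell$.

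Write $p^k(z)=p_j(z)e^{ik\cdot z}$, and choose $J_j=h_j\,(H*p^k)(x_j)$ as the only nonzero field. By Sec.~3.3, $[J]^2\le e^{\beta C}\ell^2$. Moreover $(f_1,g)=0$ and
\[
\psi=g-g',\qquad g'=h_j\,(\eta_\ell*p^k)(x_j).
\]
For $\lambda\le\gamma$, Eq.~(\ref{key}) yields
\[
\widetilde F\le|(\psi,g_\lambda)|+\|g'\|\,\|g_\lambda\|\le\big(e^{\beta C}\lambda\Gamma\ell^2+\|g'\|^2\big)^{1/2}\widetilde F^{1/2}.
\]
The last norm is
\[
\|g'\|^2=\iint\eta_\ell(y)\eta_\ell(y')\,e^{ik\cdot(y'-y)}\,\langle h_j^2\,p_j(x_j-y)\,p_j(x_j-y')\rangle\,dy\,dy' .
\]
By Poisson summation, the $\omega$-average of $e^{ik\cdot y}$ is bounded by $C(1+|y|)^{-4}$ once $L$ exceeds a constant. The average of $\|g'\|^2$ is therefore at most $e^{\beta C}\ell^{-3}$, and that of $\widetilde F$ is at most
\[
e^{\beta C}(\lambda\Gamma\ell^2+\ell^{-3}).
\]
Choose $\ell=e^{\beta C'}$ and then $\lambda=e^{-\beta C''}/\Gamma$, so that each of the two terms is at most 0.04. This is allowed when $L\ge e^{\beta C'}$.

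If $\tau_\alpha$ exceeded $5/\lambda$, the average of $\widetilde F$ would be at least $0.1(1-e^{-5})-e^{-5}>0.09$, because $F_s^\alpha\ge-1$. Hence $\tau_\alpha\le5/\lambda$. This proves (d) and completes the proof of Theorem \ref{T1}.

\subsection{Coordination defects}

An upper bound on $\sigma$ follows from the stoichiometry of the network. Fix distances $r_1<r_2<r_c$, for instance on either side of the first minimum of the Ge--O pair correlation function. Call a Ge (O) ion \emph{regular} if it has exactly four O (two Ge) neighbors within $r_1$, and none between $r_1$ and $r_2$. Let $z_j$ be the number of unlike neighbors of ion $j$ within $r_2$. We define the weighted defect density
\[
c_d=L^{-3}\sum_j\big\langle(1+z_j)^2\,1_{j\text{ not regular}}\big\rangle .
\]

\begin{theorem}\label{T2}
$\sigma\le Cc_d/\gamma$.
\end{theorem}

\begin{proof}
Let $\vartheta(r)$ be smooth, equal to one for $r\le r_1$ and to zero for $r\ge r_2$. Consider the bond polarization
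\[
\mathcal P=\frac{q_\Ge}4\sum_{i\in\Ge}\sum_{j\in\Ox}\vartheta(|x_i-x_j|)\,(x_i^1-x_j^1),
\]
with minimum image differences. As $q_\Ox=-q_\Ge/2$, the vector $b_j=q_j(1,0,0)-\nabla_j\mathcal P$ vanishes for every regular ion. In general $|b_j|\le C(1+z_j)$.

We have $I=d\mathcal P/dt+I'$, with $I'=\sum_jv_j\cdot b_j$. At fixed $L$ the function $\mathcal P$ is bounded. The time integrals of $I$ and $I'$ therefore have the same asymptotic variance per unit time, and so $I$ and $I'$ have the same Green--Kubo integral.

Put $y=(\lambda-\mathcal L)^{-1}I'$. Since $\Pi I'=0$,
\[
\gamma\|(1-\Pi)y\|^2\le(I',y)\le\|I'\|\,\|(1-\Pi)y\| .
\]
Thus $(I',y)\le\|I'\|^2/\gamma=\sum_j\langle|b_j|^2\rangle/(\beta\gamma m_j)$, and the claim follows.
\end{proof}

If the defects are thermally activated, $c_d\le Ce^{-E_d/k_BT}$ with $E_d>0$, then $\sigma$ lies between two Arrhenius laws. In that case the form of Theorem \ref{T1}(a) cannot be improved. We have not proved this property of $c_d$ for the OE potential.

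\subsection{Many-body corrections}

The Car--Parrinello structure in \cite{H} is slightly softer than that of the OE model. Our results do not depend on the neglect of such corrections.

Add to $U$ a sum $\sum_i\Phi_i$ of smooth site energies, as in neural network potentials. We assume that $\Phi_i$ depends only on the species and relative positions of the ions within $r_c$ of ion $i$, symmetrically in identical ions. We also assume that $|\Phi_i|\le\Phi_0$ and that $|\nabla\Phi_i|$ is bounded by a polynomial in $n(x_i)$. \emph{Then Theorems \ref{T1} and \ref{T2} remain true if $A\ge C_0\Phi_0$, where $C_0$ depends only on $r_c$.} This condition is met by raising the core.

For the proof, note that inserting or removing a set of ions changes $\sum\Phi_i$ by at most $2\Phi_0$ times the number of ions within $r_c$ of that set, its members included. The following changes are needed.
\begin{itemize}
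\item In Lemma \ref{L1}, $\av V_\alpha\le C(1+N/L^3)$. The sum $\sum_jU_j$ decreases by at most $2\Phi_0\sum_{i,j}1_{|x_i-x_j|\le r_c}$, which is absorbed by (\ref{S}).
\item The bracket in Lemma \ref{L2} acquires the term $-2\Phi_0\sum_{i,j}\theta_i1_{|x_i-x_j|\le r_c}$. In Lemma \ref{L4} this term is at least $-C\Phi_0\theta_0X$, and it is absorbed by the first term of (\ref{sr}).
\item In Lemma \ref{L3}, $\Delta U$ changes by at most $2\Phi_0[n(x)+l]$. We keep only the pair part of $V_\alpha$ in $\zeta_\alpha$ and increase $C_2$.
\item The energy $V_\alpha(x)$ changes by at most $Cn(x)$, and its derivatives change by local terms of polynomial size. All variables of Secs.~3.2 and 3.3 remain tempered.
\item In Lemma \ref{L5}, $u(x-y)$ acquires a correction that depends on the other ions. It is at most $Cn(x)$ in modulus and vanishes for $|x-y|>2r_c$. Hence $\widetilde W$ changes by $L^{-3}$ times a tempered variable. Both expressions in (\ref{Theta}) change by at most $e^{\beta C}L^{-3}$, which is within the error allowed there.
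\end{itemize}
The proofs in Secs.~4.1--4.5 are unchanged.

\section{Conclusions}

We have shown that the OE model of GeO$_2$, coupled to a heat bath, has no dynamical arrest at any positive temperature, even in the thermodynamic limit. In \cite{H} the cutoff of the mode coupling divergence was inferred from runs above the fitted $T_c$ at one system size. Theorem \ref{T1} establishes it for all temperatures and arbitrarily large systems. It also excludes a Vogel--Fulcher divergence and any unbounded growth of $k_BT\ln\tau_\alpha$ as $T\to0$.

The result covers collective charge transport, which was not examined in \cite{H}: the system always conducts, and it screens within an Arrhenius time. Apart from Theorem \ref{T2}, the proofs use only smoothness, superstability and the presence of charges of both signs. They therefore apply equally to silica and other binary ionic melts with bounded cores.

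Three limitations should be kept in mind. First, we have not evaluated $E$. The value implied by our estimates depends on the core and would lie far above the simulated activation energies of 3.25--3.57\,eV, so the theorem does not replace these numbers or test the accuracy of the potential. Second, the heat bath is essential. The friction may be arbitrarily weak, and even a choice $\gamma=e^{-E'/k_BT}$ leaves the bounds in Arrhenius form, but the strictly Newtonian dynamics used for the production runs of \cite{H} is not covered. Third, the bounds refer to full equilibrium, which at low temperature is presumably crystalline. They make no statement about a metastable supercooled branch, and so they do not distinguish strong from fragile glassformers. This restriction should not matter near $T_c$, which lies far above the experimental melting point of 1389\,K.

It would be interesting to prove that the defect density of a tetrahedral melt is thermally activated. By Theorem \ref{T2}, this would give a two-sided Arrhenius law for its conductivity.

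\end{document}
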